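# The fourth variation of Perelman's entropy and the instability of neutral Einstein metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Cao–Hamilton–Ilmanen second variation of the entropy $\nu$ is degenerate when twice the Einstein constant is a Laplace eigenvalue. We compute the fourth variation in these null directions on an arbitrary positive Einstein manifold. We deduce that this eigenvalue forces instability under Ricci flow in all dimensions $3\le n\le 34$, and on homogeneous spaces of every dimension $n\ge3$. This completes the classification of the dynamically stable simply connected compact symmetric spaces. We also prove that the complex quadrics $Q^k$ and the spaces $SO(2k)/U(k)$ for $k\geq5$, and the two exceptional Hermitian symmetric spaces, are isolated among shrinking Ricci solitons.

## 1. Introduction

Throughout, $(M^n,g)$ is closed and connected, $n\ge3$, and $\operatorname{Ric}=g$. The Laplacian $\Delta$ on functions is nonnegative, with first nonzero eigenvalue $\lambda_1$. The Lichnerowicz Laplacian on symmetric 2-tensors satisfies $\Delta_L-2=\nabla^*\nabla-2\mathring R$. A tensor is TT if it is trace-free and divergence-free.

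We write $\operatorname{Av}$ for the average over $(M,g)$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the averaged $L^2$ product and norm. Put
$$N=n-2,\qquad E=\ker(\Delta-2),\qquad \kappa(u)=\frac{\operatorname{Av}(u^4)}{\operatorname{Av}(u^2)^2}.$$

Perelman's entropy $\nu(\hat g)$ [P] is the infimum of
$$\mathcal W(\hat g,f,\tau)=(4\pi\tau)^{-n/2}\int\big[\tau(R+|df|^2)+f-n\big]e^{-f}dV$$
over $\tau>0$ and $f$ with $(4\pi\tau)^{-n/2}\int e^{-f}dV=1$. Kröncke [K1] proved the following dichotomy.

- If $g$ is a local maximum of $\nu$, it is *dynamically stable*: normalized Ricci flows starting near $g$ stay near $g$ and converge, modulo diffeomorphisms.
- Otherwise it is *dynamically unstable*: a nontrivial ancient normalized Ricci flow converges to $g$, modulo diffeomorphisms, as $t\to-\infty$.

### Previous results

**Second order.** Cao, Hamilton and Ilmanen [CHI] computed the second variation of $\nu$; see also [CH]. Apart from the round sphere, $g$ is unstable if $\lambda_1<2$ or if $\Delta_L-2$ has a negative direction among TT tensors. For $u\in E$, the tensor $ug$ is a null direction. They found that $\mathbb{CP}^k$ and the quadric $Q^4$ are neutral. Cao and He [CH] determined the linear stability of all simply connected compact symmetric spaces.

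**The borderline case.** Kröncke [K2, Theorems 1.4 and 1.5] proved that if $g$ is not the round sphere and $\lambda_1\ne2$, then $g$ is stable exactly when it locally maximizes the Yamabe functional and $\lambda_1>2$. The remaining case $\lambda_1=2$ includes every Fano Kähler–Einstein manifold with a nonzero holomorphic vector field [M].

**Third order.** Kröncke [K2, Theorem 1.7] showed that $g$ is not a local maximum of $\nu$ if $\operatorname{Av}(u^3)\neq0$ for some $u\in E$. This applies to $\mathbb{CP}^k$ for $k\ge2$ [K2, KS], to $G_2$ [H], and to $\mathrm{Gr}_k(\mathbb C^l)$ for $l\ne2k$ [HMW]. Hall, Murphy and Waldron [HMW] proved that this integral vanishes identically on all other irreducible Hermitian symmetric spaces, and suggested that the neutral ones are nevertheless unstable. The undecided spaces were
$$\mathrm{Gr}_k(\mathbb C^{2k})\ (k\ge2),\quad Q^k\ (k\ge5),\quad SO(2k)/U(k)\ (k\ge5),\quad \mathrm{EIII},\quad \mathrm{EVII}.\tag{1}$$
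The first of them is $Q^4=\mathrm{Gr}_2(\mathbb C^4)$.

**Higher order.** The next order has been computed on particular manifolds. Li and Zhang [LZ], extending [K3], proved that $\mathbb{CP}^k$ is isolated among shrinkers. Sun and Zhu [SZ] did the same for $S^2\times S^2$ and related products. Li [L] recently constructed slowly decaying ancient flows on odd-dimensional complex projective spaces. The survey [SS] describes both the stability problem and the soliton rigidity problem for symmetric spaces as incomplete.

### New results

**Theorem A.** *Suppose that $2$ is an eigenvalue of $\Delta$. Then $g$ is not a local maximum of $\nu$, and hence is dynamically unstable, provided that one of the following holds:*

- *(a) $n\le34$;*
- *(b) $(M,g)$ is homogeneous;*
- *(c) some nonzero $u\in E$ has $\kappa(u)\le3+2/n$;*
- *(d) $\Delta$ has no eigenvalue $\lambda$ with $2+8/n<\lambda<4$.*

**Corollary 1.** *Suppose that $(M,g)$ is not the round sphere, and that it is homogeneous or has dimension at most $34$. Then $g$ is dynamically stable if and only if it locally maximizes the Yamabe functional and $\lambda_1>2$.*

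**Corollary 2.** *A Fano Kähler–Einstein manifold of complex dimension at least $2$ is dynamically unstable if it is homogeneous. It is also dynamically unstable if it has a nonzero holomorphic vector field and complex dimension at most $17$. In particular, all the spaces (1) are unstable.*

**Corollary 3.** *The dynamically stable simply connected compact Einstein symmetric spaces are exactly:*

- *the round spheres;*
- *the groups $\mathrm{Spin}(k)$ for $k\ge7$, $F_4$, $E_6$, $E_7$, $E_8$;*
- *the Grassmannians $SO(k+l)/(SO(k)\times SO(l))$ with $k\ge l\ge3$ and $k+l\ge7$;*
- *the spaces EI, EII, EV, EVI, EVIII, EIX, FI and $G_2/SO(4)$.*

**Theorem B.** *Suppose that $\lambda_1=2$ and that $\Delta_L-2$ is positive definite on TT tensors. Assume (a), or (d), or that $\kappa(u)\le3+2/n$ for every nonzero $u\in E$. Then every shrinking Ricci soliton sufficiently $C^\infty$-close to $g$ is isometric to a multiple of $g$. This applies to $Q^k$ and $SO(2k)/U(k)$ for all $k\ge5$, and to EIII and EVII.*

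Both theorems rest on a fourth variation formula valid in all dimensions (Theorem 2.1). I do not know whether Theorem A holds without any of (a)–(d), and I do not claim that $34$ is optimal.

Two ideas are borrowed. Section 2 uses the passage from the "string frame" to the "Einstein frame", which is standard in physics. The identities of Section 3, and their combination by a linear inequality, are in the spirit of the eigenfunction sum rules of Bonifacio and Hinterbichler [BH].

## 2. The fourth variation

In Sections 2–4 we assume $\lambda_1=2$. Define
$$q(\lambda)=2-\frac\lambda2,\qquad t(\lambda)=2+\frac{N\lambda}4,\qquad D(\lambda)=(n-1)\lambda-n .$$
The operator $D(\Delta)$ is invertible. For $u\in E$ put
$$P=du\otimes du,\qquad T=P-\tfrac12(|du|^2-2u^2)g .$$
Since $\Delta (u^2)=4u^2-2|du|^2$, we have
$$|du|^2=q(\Delta)u^2,\qquad \operatorname{div}P=-\tfrac14\,d\Delta (u^2),\qquad \operatorname{div}T=0,\qquad \theta:=\operatorname{tr}T=t(\Delta)u^2.\tag{2}$$

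**Theorem 2.1.** *Let $u\in E$ satisfy $u^2\perp E$, and let $K$ be any TT tensor. Set*
$$w=2(\Delta-2)^{-1}u^2\in E^\perp,\qquad v=-\tfrac12D(\Delta)^{-1}\theta,$$
$$g_\varepsilon=e^{\varepsilon u+\varepsilon^2w}\Big(g+\varepsilon^2\big(vg+\tfrac N2K\big)\Big).$$
*Then $\nu(g_\varepsilon)=\nu(g)+\frac N{32}\mathcal Q(u,K)\,\varepsilon^4+O(\varepsilon^5)$, where*
$$\begin{aligned}\mathcal Q(u,K)={}&2\|u^2\|^2+16\big(u^2,(\Delta-2)^{-1}u^2\big)-\big(\theta,D(\Delta)^{-1}\theta\big)\\&+N\big[2(P,K)-((\Delta_L-2)K,K)\big].\end{aligned}$$

The proof uses the unconstrained functional
$$S(\hat g,f)=\int\big(R+|df|^2+2f-N\big)e^{-f}\,dV_{\hat g}.$$

**Lemma 2.2.** *For $\hat g$ near $g$ in $C^{2,\alpha}$, the function $(a,f)\mapsto S(e^a\hat g,f)$ on $\mathbb R\times C^{2,\alpha}$ has a critical point with critical value $2(2\pi e)^{n/2}e^{\nu(\hat g)}$. This point depends smoothly on $\hat g$. For $\hat g=g$ it equals $(0,0)$ and is nondegenerate.*

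*Proof.* Write $f=f_0+c$, where $c$ is constant and $\int e^{-f_0}dV_{e^a\hat g}=1$. With $W=\mathcal W(e^a\hat g,\,f_0-\frac n2\log2\pi,\,\frac12)$ we have
$$S(e^a\hat g,f)=e^{-c}\big(2W+n\log(2\pi e)+2+2c\big).$$
By [K1, Lemma 4.1], the pair realizing $\nu(\hat g)$ is unique and depends analytically on $\hat g$ near $g$. Setting $e^a=1/(2\tau)$, this pair gives a minimum $(a,f_0)$ of $W$, with $W=\nu(\hat g)$. The choice $c=-W-\frac n2\log(2\pi e)$ then gives a critical point of $S$ with the stated value.

At $g$ the minimizer has $\tau=\frac12$ and $f_0=\log\operatorname{Vol}(g)$, which gives $(a,f)=(0,0)$. To find the Hessian there, write $f=f_1+b+na/2$, with $b$ constant and $\operatorname{Av}f_1=0$. The quadratic part of $S(e^ag,f)/\operatorname{Vol}(g)$ is
$$((\Delta-1)f_1,f_1)+\tfrac n2a^2-b^2 .$$
Since $\lambda_1>1$, the Hessian is an isomorphism $\mathbb R\times C^{2,\alpha}\to\mathbb R\times C^{0,\alpha}$. ∎

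Now change variables by $\hat g=e^\varphi\gamma$ and $f=N\varphi/2$. Then $e^{-f}dV_{\hat g}=e^\varphi dV_\gamma$, and
$$R_{\hat g}=e^{-\varphi}\Big(R_\gamma+(n-1)\Delta_\gamma\varphi-\tfrac{(n-1)N}4|d\varphi|_\gamma^2\Big).$$
Therefore
$$S(\hat g,f)=I(\gamma,\varphi):=\int\Big(R_\gamma-\tfrac N4|d\varphi|_\gamma^2+N(\varphi-1)e^\varphi\Big)dV_\gamma.\tag{3}$$

**Lemma 2.3.** *Let $u\in E$. Let $w,v,b$ be functions, let $k$ be TT, and put $h=k+vg+\nabla^2b$. Then*
$$\frac{I(g+\varepsilon^2h,\ \varepsilon u+\varepsilon^2w)}{\operatorname{Vol}(g)}=2+\frac N3\operatorname{Av}(u^3)\,\varepsilon^3+B\,\varepsilon^4+O(\varepsilon^5),$$
*where*
$$\begin{aligned}B={}&\tfrac N8\|u^2\|^2+N(u^2,w)-\tfrac N4((\Delta-2)w,w)\\&+\tfrac N4(\theta,v)+\tfrac N4(D(\Delta)v,v)+\tfrac N4(P,k)-\tfrac14((\Delta_L-2)k,k).\end{aligned}\tag{4}$$

*Proof.* We have $(\varphi-1)e^\varphi=-1+\frac12\varphi^2+\frac13\varphi^3+\frac18\varphi^4+O(\varphi^5)$. Split $I$ into three parts accordingly.

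The first part is $\int(R_\gamma-N)dV_\gamma$. It is critical at $g$, so its Hessian annihilates the Lie derivative $\nabla^2b$. By the second variation formula for the Einstein–Hilbert action [B, 4.60], its quadratic Taylor term in $h$, divided by the volume, is
$$\tfrac N4(D(\Delta)v,v)-\tfrac14((\Delta_L-2)k,k).$$
For constant $v$ this follows directly by scaling.

The second part is $-\frac N4\int(|d\varphi|^2_\gamma-2\varphi^2)dV_\gamma$. Since $u\in E$, it vanishes to third order in $\varepsilon$. Its contribution to $B$ is $-\frac N4((\Delta-2)w,w)+\frac N4(T,h)$. By (2), $(T,h)=(P,k)+(\theta,v)$.

The remaining terms contribute $\frac N3\operatorname{Av}(u^3)\varepsilon^3+\big(N(u^2,w)+\frac N8\|u^2\|^2\big)\varepsilon^4+O(\varepsilon^5)$. ∎

*Proof of Theorem 2.1.* Put $\varphi=\varepsilon u+\varepsilon^2w$ and $\gamma=g+\varepsilon^2(vg+\frac N2K)$, so that $g_\varepsilon=e^\varphi\gamma$. The Euler–Lagrange expressions of $I$, for variations of $\varphi$ and for conformal variations of $\gamma$, are constant multiples of
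$$\Delta_\gamma\varphi-2\varphi e^\varphi=\varepsilon^2\big((\Delta-2)w-2u^2\big)+O(\varepsilon^3),$$
$$R_\gamma-\tfrac N4|d\varphi|_\gamma^2+n(\varphi-1)e^\varphi=\varepsilon^2\big(D(\Delta)v+\tfrac12\theta\big)+O(\varepsilon^3).$$
Both are $O(\varepsilon^3)$ by the choice of $w$ and $v$.

Varying $(a,f)$ in $S(e^ag_\varepsilon,f)$ changes only $\varphi$ and the conformal factor of $\gamma$. Hence $(0,N\varphi/2)$ solves the critical point equation of Lemma 2.2, for $\hat g=g_\varepsilon$, up to $O(\varepsilon^3)$. By nondegeneracy and the inverse function theorem, it is within $O(\varepsilon^3)$ of the critical point in that lemma. Thus
$$2(2\pi e)^{n/2}e^{\nu(g_\varepsilon)}=I(\gamma,\varphi)+O(\varepsilon^6).$$

Finally, $\operatorname{Av}(u^3)=0$ because $u^2\perp E$. Substituting $w$, $v$ and $k=\frac N2K$ in (4) gives $B=\frac N{16}\mathcal Q(u,K)$. Taking logarithms finishes the proof. ∎

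## 3. Reduction to the spectrum of $u^2$

Fix $0\ne u\in E$ with $u^2\perp E$. Expand $u^2=\sum_\lambda\psi_\lambda$, where $\Delta\psi_\lambda=\lambda\psi_\lambda$; the series converges smoothly. Put $m_\lambda=\|\psi_\lambda\|^2/\|u^2\|^2$. These weights vanish unless $\lambda=0$ or $\lambda>2$, and
$$\sum m_\lambda=1,\qquad m_0=\frac1{\kappa(u)},\qquad \sum\lambda\, m_\lambda=\frac83.\tag{5}$$
The last identity follows from (2) and $(u^2,|du|^2)=\frac13(u^3,\Delta u)=\frac23\|u^2\|^2$.

We take $K$ to be a multiple of $P^{TT}$, the orthogonal projection of $P$ onto TT tensors. With this choice the curvature of $M$ drops out.

**Proposition 3.1.** *Let $p=(q^2+\lambda t^2/D)/n$. For every real $s$,*
$$\mathcal Q(u,sP^{TT})=\|u^2\|^2\sum_\lambda m_\lambda F_s(\lambda),$$
*where*
$$F_s(\lambda)=2+\frac{16}{\lambda-2}-\frac{t^2}D+N\Big[2s(q^2-p)-s^2\big(q^3-(\lambda-2)p\big)\Big].\tag{6}$$

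*Proof.* Put $b_\lambda=t/D$ and $a_\lambda=(q+\lambda b_\lambda)/n$, and let
$$Z_\lambda=a_\lambda\psi_\lambda g+b_\lambda\nabla^2\psi_\lambda,\qquad Z=\sum Z_\lambda.$$
Using $\operatorname{div}\nabla^2\psi_\lambda=(1-\lambda)d\psi_\lambda$ and $t=q+n\lambda/4$, we find
$$\operatorname{tr}Z_\lambda=q\psi_\lambda,\qquad \operatorname{div}Z_\lambda=-\tfrac\lambda4\,d\psi_\lambda.$$
By (2), $P-Z$ is TT. Each $Z_\lambda$ is orthogonal to all TT tensors, so $P^{TT}=P-Z$.

On an Einstein manifold $\Delta_L(\psi g)=(\Delta\psi)g$ and $\Delta_L\nabla^2\psi=\nabla^2\Delta\psi$. Thus $\Delta_LZ_\lambda=\lambda Z_\lambda$, and the $Z_\lambda$ are mutually orthogonal. Integration by parts gives
$$\|Z_\lambda\|^2=\big(a_\lambda q+\tfrac14b_\lambda\lambda^2\big)\|\psi_\lambda\|^2=p\,\|\psi_\lambda\|^2 .$$
Since $\|P\|^2=\operatorname{Av}|du|^4=\sum q^2\|\psi_\lambda\|^2$, we obtain
$$(P,P^{TT})=\sum(q^2-p)\|\psi_\lambda\|^2.\tag{7}$$

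Next, $\langle\mathring RP,P\rangle=0$ pointwise, because $P$ has rank at most one. Hence
$$((\Delta_L-2)P,P)=\|\nabla P\|^2=2\big(|\nabla^2u|^2,|du|^2\big)+\tfrac12\big\|d|du|^2\big\|^2 .$$
Bochner's formula reads $|\nabla^2u|^2=(1-\frac12\Delta)|du|^2$. So the right side equals
$$\sum\big(2-\lambda+\tfrac\lambda2\big)q^2\|\psi_\lambda\|^2=\sum q^3\|\psi_\lambda\|^2 .$$
Subtracting the contribution of $Z$ gives
$$((\Delta_L-2)P^{TT},P^{TT})=\sum\big(q^3-(\lambda-2)p\big)\|\psi_\lambda\|^2.\tag{8}$$
Insert (2), (7) and (8) in the definition of $\mathcal Q$. ∎

## 4. Positivity

Write $x=\lambda-2$. Then
$$D=N(x+1)+x,\qquad 16Dp=N(x+2)^3+2x^3-8x^2+40x+64 .$$
Substitution in (6) gives
$$F_{1/2}=2+\frac{16}x+\frac{N^2(3x^4+8x^3-52x^2-48x)+N(4x^4-12x^3+32x^2-112x-384)-256}{64D},\tag{9}$$
$$F_{1/4}=2+\frac{16}x+\frac{N^2(3x^4+20x^3-136x^2-144x-16)+N(4x^4-4x^3-400x-1024)-1024}{256D}.\tag{10}$$
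At $\lambda=0$ the values are
$$F_{1/2}(0)=2N-12+\frac{16}n,\qquad F_{1/4}(0)=\frac{3N-17}2+\frac9n.\tag{11}$$

**Lemma 4.1.** *If $N\ge6$, then $F_{1/2}(\lambda)>7-N$ for all $\lambda>2$. If $N\ge33$, then also $F_{1/2}(\lambda)>N-5$ for $2<\lambda\le2+8/n$.*

*Proof.* Put $y=x-2$. By (9),
$$64xD\,(F_{1/2}+N-7)=N^2xy^2(3x^2+20x+16)+NU+x(768-320x),\tag{12}$$
where
$$\begin{aligned}U&=4x^5-12x^4+32x^3-368x^2+320x+1024\\&=384-832y+y^2(4x^3+4x^2+32x-256).\end{aligned}$$

If $0<x\le2$, then $U\ge384+832|y|-256y^2>0$, and the other two terms in (12) are nonnegative.

If $x\ge2$, then $x(3x^2+20x+16)\ge136$ and $U\ge384-832y-144y^2$. Also
$$\frac{x(768-320x)}N=\frac{256-512y-320y^2}N\ge-86y-54y^2 .$$
So the right side of (12) is at least $N(384-918y+618y^2)$. This is positive, since $918^2<4\cdot384\cdot618$. The first assertion follows.

If $N\ge33$ and $0<x\le8/n$, then $U>1024$ and $D<N+8$. Hence (12) gives
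$$F_{1/2}+N-7>\frac{16N}{xD}>\frac{2N(N+2)}{N+8}>2N-12 .\qquad∎$$

**Lemma 4.2.** *Let $(s,c)=(\frac12,\,N-6)$ if $2\le N\le6$, and $(s,c)=(\frac14,\,\frac{3N-17}2)$ if $7\le N\le32$. Then*
$$F_s(0)\ge c,\qquad F_s(\lambda)>c\,\big(1-\tfrac38\lambda\big)\quad\text{for all }\lambda>2 .$$

*Proof.* By (11), $F_s(0)-c$ equals $(N-2)^2/n$ in the first range and $9/n$ in the second. It remains to show that
$$H:=F_s+\tfrac18c\,(3x-2)>0\qquad\text{for }x>0.$$

Fix $x>0$ and $s$, and regard $N$ as a real variable. Then $DF_s$ is a polynomial in $N$ of degree at most two. At the zero $N=-x/(x+1)$ of $D$ we have $N\lambda/n=-x$, so by (6) this polynomial takes the value $-t^2(1-sx)^2\le0$ there. Consequently
$$F_s=(\text{an affine function of }N)-C/D,$$
with $C\ge0$ independent of $N$. Thus $F_s$ is concave in $N>0$.

Since $c$ is affine in $N$ on each range, $H$ is concave on each range. It therefore suffices to check the four endpoints, using (9) and (10).

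*Case $N=2$, $c=-4$.* Here
$$16xDH=x(5x^4-108x^2+608)+2(x^4-4x^2+256).$$
Both brackets are quadratics in $x^2$ with negative discriminant.

*Case $N=6$, $c=0$.* Lemma 4.1 gives $H>1$.

*Case $N=7$, $c=2$.* Here
$$\begin{aligned}256xDH&=175x^5+952x^4-5128x^3-5440x^2+26480x+28672\\&=(x-3)^2(175x^3+2002x^2+5309x)+(8396x^2-21301x+28672).\end{aligned}$$
The last quadratic has negative discriminant.

*Case $N=32$, $c=79/2$.* Here
$$\begin{aligned}16xDH&=200x^5+1272x^4-883x^3-6590x^2+1280x+8192\\&=(5x-8)^2(8x^3+76x^2+187x)+12x^4+10x^3+(3506x^2-10688x+8192).\end{aligned}$$
The last quadratic is positive, because
$$10688^2=114233344<114884608=4\cdot3506\cdot8192.\qquad∎$$

**Proposition 4.3.** *Let $\lambda_1=2$, and let $0\ne u\in E$ satisfy $u^2\perp E$. Suppose that $n\le34$, or $\kappa(u)\le3+2/n$, or condition (d) holds. Then $\mathcal Q(u,K)>0$ for some TT tensor $K$.*

*Proof.* The round $n$-sphere has eigenvalues $j(j+n-1)/(n-1)$, and none of these equals $2$ when $n\ge3$. A positive Einstein 3-manifold is covered by the round sphere. Hence $n\ge4$.

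By Proposition 3.1, it suffices to find $s$ with $\sum m_\lambda F_s(\lambda)>0$. By (5), we have $\sum m_\lambda(1-\frac38\lambda)=0$, and $m_\lambda>0$ for some $\lambda>2$. So Lemma 4.2 settles the case $n\le34$.

Now let $N\ge33$ and $s=\frac12$. If $\kappa(u)\le3+2/n$, then $1-3m_0\le2/(3n+2)$. By Lemma 4.1 and (11),
$$\sum m_\lambda F_{1/2}(\lambda)\ge m_0(2N-12)+(1-m_0)(7-N)=\tfrac23-(1-3m_0)\big(N-\tfrac{19}3\big)>0 .$$

If (d) holds, put $\ell(\lambda)=(2N-12)(1-\frac38\lambda)$. We have $F_{1/2}(0)>\ell(0)$ by (11). Also $\ell\le(N-6)/2$ for $\lambda\ge2$, and $\ell\le6-N$ for $\lambda\ge4$. By Lemma 4.1, $F_{1/2}(\lambda)>\ell(\lambda)$ whenever $m_\lambda\neq0$. Since $\sum m_\lambda\ell(\lambda)=0$, the claim follows. ∎

## 5. Instability

*Proof of Theorem A.* Since $2$ is an eigenvalue, $g$ is not the round sphere. If $\lambda_1<2$, the second variation of $\nu$ has a positive direction ([CHI]; [CH, Theorem 1.1]). If $\operatorname{Av}(u^3)\ne0$ for some $u\in E$, then [K2, Theorem 1.7] applies.

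We may therefore assume that $\lambda_1=2$ and that the cubic form $\operatorname{Av}(u^3)$ vanishes on $E$. By polarization, $u^2\perp E$ for every $u\in E$. In cases (a), (c) and (d), Proposition 4.3 and Theorem 2.1 give a smooth curve of metrics with $\nu(g_\varepsilon)>\nu(g)$ for all small $\varepsilon\ne0$.

It remains to show that (b) implies (c). Let $u_1,\dots,u_d$ be an orthonormal basis of $E$. The function $\sum u_i^2$ is invariant under isometries, so it is identically $d$. For $\xi$ in the unit sphere of $\mathbb R^d$, put $u_\xi=\sum\xi_iu_i$. At every point of $M$, the mean of $u_\xi^4$ over $\xi$ is
$$\frac{3}{d(d+2)}\Big(\sum u_i^2\Big)^2=\frac{3d}{d+2}.$$
Since $\|u_\xi\|=1$, averaging over $M$ shows that
$$\text{the mean of }\kappa(u_\xi)\text{ over }\xi\text{ equals }\frac{3d}{d+2}<3.\tag{13}$$
So some $u_\xi$ satisfies (c). ∎

*Proof of Corollary 1.* For $\lambda_1\ne2$ this is [K2, Theorems 1.4 and 1.5]. For $\lambda_1=2$ it is Theorem A. ∎

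*Proof of Corollary 2.* By Matsushima's theorems [M], the map $u\mapsto J\nabla u$ identifies $E$ with the space of Killing fields, whose complexification is the space of holomorphic vector fields. So $E\ne0$ in both cases, and Theorem A applies. ∎

*Proof of Corollary 3.* Products are linearly unstable [CHI]. Round spheres are stable by the theorems of Hamilton and Huisken. Cao and He [CH, Theorem 4.3] divide the remaining spaces into three classes.

The first class is linearly unstable. The second is neutral, and all its members except $SU(k)/SO(k)$, $k\geq3$, have eigenvalue $2$. Those with eigenvalue $2$ are unstable by Theorem A(b), and $SU(k)/SO(k)$ is unstable by [HSS, Section 6].

The third class consists of the non-spherical spaces listed in the corollary. They have $\lambda_1>2$ and $\Delta_L>2$ on TT tensors. The latter condition makes $g$ a local maximum of the Yamabe functional, so they are stable by [K2, Theorem 1.4]. ∎

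## 6. Rigidity: proof of Theorem B

Let $g_j$ be shrinkers converging smoothly to $g$. We show that $g_j$ is isometric to a multiple of $g$ for all large $j$.

**Step 1: passage to $I$.** Each $g_j$ is a critical point of $\nu$. Let $(a_j,f_j)$ be the pair given by Lemma 2.2. Differentiating the critical value in that lemma with respect to $\hat g$ shows that $(e^{a_j}g_j,f_j)$ is critical for $S$ in both variables. By elliptic regularity, these pairs converge smoothly to $(g,0)$.

Through (3) we obtain critical points $(\gamma_j,\varphi_j)\to(g,0)$ of $I$. By the slice theorem (see [K1, Section 4]), we may pull back by diffeomorphisms so that $\operatorname{div}_g(\gamma_j-g)=0$, with convergence in $C^{2,\alpha}$.

**Step 2: reduction to $E$.** Restrict $I$ to pairs $(g+h,\varphi)$ with $\operatorname{div}h=0$. As in [CHI], the tensor
$$\Sigma b=\nabla^2b+(\Delta b-b)g$$
is divergence-free and has trace $D(\Delta)b$. So each divergence-free $h$ is uniquely a sum $k+\Sigma b$ with $k$ TT. Moreover,
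$$\|\Sigma b\|^2=((\Delta-1)b,D(\Delta)b),\qquad \Delta_L\Sigma=\Sigma\Delta.$$

Take the quadratic terms of (4) with $v=(\Delta-1)b$. They show that the Hessian of $I$ at $(g,0)$ acts on the components $k$, $\Sigma b$, $\varphi$ by
$$-\tfrac12(\Delta_L-2),\qquad \tfrac N2(\Delta_L-1),\qquad -\tfrac N2(\Delta-2),$$
respectively. It is formally self-adjoint and Fredholm from $C^{2,\alpha}$ to $C^{0,\alpha}$ on the slice. Its kernel is $0\oplus E$.

Lyapunov–Schmidt reduction gives a smooth map $u\mapsto(h(u),w(u))=O(\|u\|^2)$, defined near $0\in E$, with $w(u)\perp E$. Every nearby critical point of $I$ in the slice has the form $(g+h(u),u+w(u))$, where $u$ is a critical point of
$$V(u)=\frac{I(g+h(u),u+w(u))}{\operatorname{Vol}(g)}=2+V_3(u)+V_4(u)+O(\|u\|^5).$$
Here $V_i$ is a homogeneous polynomial of degree $i$.

By Lemma 2.3, $V_3(u)=\frac N3\operatorname{Av}(u^3)$. The quadratic part of $(h(u),w(u))$ is the unique critical point of (4) subject to $\operatorname{div}h=0$ and $w\perp E$, and $V_4(u)$ is the critical value.

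The condition $\nabla V_3(u)=0$ is equivalent to $u^2\perp E$. Since $\Delta_L-2$ is positive on TT tensors, Proposition 4.3 gives
$$V_4(u)=\frac N{16}\max_K\mathcal Q(u,K)>0\qquad\text{whenever }u\ne0\text{ and }\nabla V_3(u)=0.\tag{14}$$

**Step 3: the origin is an isolated critical point of $V$.** Suppose that $r_j\xi_j$ are critical points, with $r_j\downarrow0$, $\|\xi_j\|=1$ and $\xi_j\to\xi$. Then
$$\nabla V_3(\xi_j)+r_j\nabla V_4(\xi_j)=O(r_j^2).\tag{15}$$
Thus $\nabla V_3(\xi)=0$, and $V_3(\xi)=0$ by Euler's identity.

The Łojasiewicz gradient inequality for the polynomial $V_3$ gives $|V_3|^\beta\le C\|\nabla V_3\|$ near $\xi$, for some $0<\beta<1$. Since $\nabla V_3(\xi_j)=O(r_j)$, it follows that $V_3(\xi_j)=o(r_j)$. Pairing (15) with $\xi_j$ gives
$$3V_3(\xi_j)+4r_jV_4(\xi_j)=O(r_j^2).$$
Hence $V_4(\xi)=0$, contradicting (14).

It follows that $(\gamma_j,\varphi_j)=(g,0)$ for large $j$. This proves the general statement.

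**Step 4: the examples.** On the listed spaces, $\lambda_1=2$ and $E$ is the adjoint representation [M]. By Koiso's theorem [CH, Theorem 4.1], $\Delta_L>2$ on TT tensors. We check the remaining hypothesis in each case.

*EIII* has dimension $32$, so (a) holds.

*EVII.* Every invariant quartic polynomial on $\mathfrak e_7$ is a multiple of the square of the Killing form. So $\kappa$ is constant on $E\setminus\{0\}$, and $\kappa<3$ by (13).

*The quadric $Q^k$* has $n=2k$. The spherical representations of $SO(k+2)$ have highest weights $(a,b,0,\dots,0)$ with $a\ge b\ge0$ and $a+b$ even. The corresponding eigenvalues are
$$a+b+\frac{a^2+b^2-2b}{k}.$$
These are $0$, $2$, $2+8/n$, and numbers greater than $4$. So (d) holds.

*The space $SO(2k)/U(k)$* is a component of the space of orthogonal complex structures $J$ on $\mathbb R^{2k}$. Put $r=2k-1$, so that $n=(r^2-1)/4$. Up to isometry and scale, a nonzero element of $E$ is
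$$u=\sum_{i=1}^kx_iJ_{2i-1,2i},\qquad \sum x_i^2=1.$$
The vector $Je_1$ is uniformly distributed on the unit sphere of $e_1^\perp$. Therefore
$$\operatorname{Av}J_{12}^2=\frac1r,\qquad \operatorname{Av}J_{12}^4=\frac3{r(r+2)},\qquad \operatorname{Av}(J_{12}^2J_{13}^2)=\frac1{r(r+2)} .$$
Multiplying $\sum_jJ_{3j}^2=1$ by $J_{12}^2$ and averaging gives $\operatorname{Av}(J_{12}^2J_{34}^2)=1/(r^2-4)$.

The moments of $u$ are invariant under permutations and even sign changes of the $x_i$. Since $k\ge5$, only even powers of the $x_i$ occur in the second and fourth moments. Using $\sum x_i^4\ge1/k=2/(r+1)$, we get
$$\kappa(u)=\frac{3r^2}{r^2-4}-\frac{6r}{r^2-4}\sum x_i^4\le3+\frac{12}{(r+1)(r^2-4)}\le3+\frac8{r^2-1}=3+\frac2n .$$
This completes the proof of Theorem B. ∎
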